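\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\vV}{\mathscr{V}}
\newcommand{\nN}{\mathscr{N}}
\newcommand{\uU}{\mathscr{U}}
\newcommand{\xX}{\mathscr{X}}
\newcommand{\iI}{\mathscr{I}}
\newcommand{\fF}{\mathscr{F}}
\newcommand{\rR}{\mathscr{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
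\newcommand{\mm}{\mathfrak{m}}

\title{Local mantles of $M_{\sw\om}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=M_{\sw\om}$ be the least iterable proper class mouse with a cardinal $\lambda$ that is a limit of Woodin cardinals and of strong cardinals. Under a hypothesis $(\dagger)$ on $*$-translation, Schlutzenberg showed that the universe $U$ of the $\om$th Varsovian model of $M$ is the mantle and the eventual generic HOD of $M$. Under the same hypotheses, we determine exactly where $U$ is reached. The $\theta$-mantle of $M$ equals $U$ if and only if $\theta\geq\lambda^{++}$, and the axiom of choice fails in both the $\lambda$-mantle and the $\lambda^+$-mantle. The least size of a forcing leading from $U$ to $M$ is $\lambda^+$. The HOD of a $\Coll(\om,\eta)$-extension of $M$ equals $U$ if and only if $\eta\geq\lambda$, and $U$ is already the HOD of the symmetric collapse below $\lambda$.
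\end{abstract}

\tableofcontents

\section{Introduction}

The background theory is ZFC. Throughout, $M=M_{\sw\om}$ is the least fully iterable proper class mouse satisfying
\[
\text{``some cardinal $\lambda$ is a limit both of Woodin cardinals and of strong cardinals''},
\]
and we assume that its sharp exists and is $(\om,\OR)$-iterable. Successor cardinals are computed in $M$ unless marked otherwise. We study how the grounds of $M$ descend to their intersection.

\begin{dfn}
Let $\theta$ be an infinite cardinal of $M$. A \emph{$\theta$-ground} is an inner model $W\sub M$ of ZFC such that $M$ is a generic extension of $W$ by a poset of cardinality ${<}\theta$. The \emph{$\theta$-mantle} $\MM_\theta$ is the intersection of the $\theta$-grounds. The \emph{mantle} is the intersection of all grounds.
\end{dfn}

Sargsyan and Schindler \cite{vm1} identified the mantle of the least mouse with a strong cardinal above a Woodin cardinal. With Schlutzenberg \cite{vm2} they treated two such pairs of cardinals, and showed that the first Varsovian model is then the local mantle at the least strong cardinal. For $M$ itself, Schlutzenberg \cite{vmom} constructed grounds $M=\vV_0\supseteq\vV_1\supseteq\cdots$ and a further ground $\vV_\om$ contained in all of them. Write $U$ for the universe of $\vV_\om$. The geological part of his main theorem is as follows, where $(\dagger)$ is the hypothesis that $*$-translation can be integrated with the P-constructions of that paper.

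\begin{fact}[{\cite[Theorem 1.3(3)]{vmom}}]\label{fact:source}
Assume $(\dagger)$. Then $U$ is a ground of $M$, it is the mantle of $M$ and of its set-generic extensions, and $U=\HOD^{M[G]}$ for all $\eta\geq\lambda$ and all $M$-generic $G\sub\Coll(\om,\eta)$.
\end{fact}

This does not say how large a forcing must be before its grounds intersect to $U$, or what the intersections look like before that point. In general, Usuba \cite{usuba} proved that the $\theta$-mantle satisfies ZF when $\theta$ is a strong limit, and asked whether it always satisfies ZFC. Schindler showed that it does for measurable $\theta$, and Schlutzenberg obtained fragments of choice for weakly compact and inaccessible $\theta$; see \cite{local} for both. Lietz \cite{lietz} forced counterexamples with $\theta$ Mahlo, with $\theta=\om_1$, and with $\theta$ the successor of a regular uncountable cardinal. We know of no earlier counterexample at a singular cardinal or at the successor of one.

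\begin{rem}
We do not verify $(\dagger)$, and our theorem has the same hypotheses as that of \cite{vmom}. The draft \cite{star} develops $*$-translation for ordinary mice, but does not yet include the variant required for $(\dagger)$. We use Fact \ref{fact:source} only for the ``if'' directions below, for the inclusion $U\sub\HOD^{M(\RR^*)}$, and for the failure of choice in $\MM_{\lambda^+}$. Everything else uses only the construction of the models, as summarized in \S\ref{sec:facts}.
\end{rem}

We prove the following sharp form of Fact \ref{fact:source}.

\begin{tm}\label{tm:main}
Assume that $M_{\sw\om}^\#$ exists and is $(\om,\OR)$-iterable, and assume $(\dagger)$. Let $\theta,\eta$ be infinite cardinals of $M$. Then:
\begin{enumerate}
\item\label{item:mantle} $\MM_\theta=U$ if and only if $\theta\geq\lambda^{++}$.
\item\label{item:choice} The axiom of choice fails in $\MM_\lambda$, in $\MM_{\lambda^+}$, and in $\bigcap_{n<\om}\vV_n$. So for $\theta\geq\lambda$, choice holds in $\MM_\theta$ exactly when $\MM_\theta$ is the mantle.
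\item\label{item:size} The least cardinality of a poset by which $M$ is a generic extension of $U$ is $\lambda^+$.
\item\label{item:hod} For $M$-generic $G\sub\Coll(\om,\eta)$, we have $\HOD^{M[G]}=U$ if and only if $\eta\geq\lambda$.
\item\label{item:sym} Let $G\sub\Coll(\om,{<}\lambda)$ be $M$-generic and let $\RR^*=\bigcup_{\alpha<\lambda}\RR^{M[G\rest\alpha]}$. Then $\HOD^{M(\RR^*)}=U$.
\end{enumerate}
\end{tm}

In part \ref{item:choice} we exhibit, in each of the three classes, a family of nonempty sets that has no choice function there. We do not claim that $\MM_{\lambda^+}$ satisfies ZF.

Here is the shape of the argument. The members of our families are classes of $\om$-sequences of ordinals modulo finite difference. Such a class can be recognized in every small ground although no representative can be singled out. Lietz \cite{lietz} used classes modulo eventual agreement in this way. The setting also resembles the intersections of iterated ultrapowers studied by Bukovsk\'y and Dehornoy; see \cite{dehornoy}.

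The main work is to rule out a choice function $c$ lying in every $\vV_n$. In \S\ref{sec:seeds} we show that $c$ is definable in $\vV_{n+1}$ from Silver indiscernibles and a single ordinal $\alpha_n$, with a bound on $\alpha_n$ that is uniform in $n$. This limits the possible $n$th coordinates of the sequences chosen by $c$. We then diagonalize against these limits. For $\MM_\lambda$ (\S\ref{sec:lambda}) we use suprema of definable ordinals, which small forcing changes at only finitely many coordinates. For $\MM_{\lambda^+}$ (\S\ref{sec:lambdaplus}) we use least upper bounds of scales from $U$.

\subsection{Terminology and notation}

Definitions \emph{in} a mouse or strategy mouse may refer to its extender sequence, whereas definitions \emph{over its universe} may not. \emph{Lightface} means without parameters. $\Hull^N(X)$ is the set of elements definable in $N$ from members of $X$. The symbols $=^*$, $\leq^*$, $<^*$ compare $\om$-sequences of ordinals modulo finite sets.

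Let $\kappa_0<\kappa_1<\cdots$ be the strong cardinals of $M$, so that $\lambda=\sup_n\kappa_n$. Let $\delta_0$ be the least Woodin cardinal of $M$, and $\delta_{n+1}$ the least one above $\kappa_n$. Thus $\delta_n<\kappa_n$. Let $\iI$ be the class of Silver indiscernibles of $M$. An \emph{index} is a nonempty finite set $s\sub\iI$. We write $s^-=s\setminus\{\max s\}$, and $s^+$ for $s$ together with the next member of $\iI$ above $\max s$. Finally, $\xX=\bigcap_{n<\om}\vV_n$.

\section{Properties of $M_{\sw\om}$ and its Varsovian models}\label{sec:facts}

This section lists the known results that we need. The first is standard, apart from its last sentence, which is from \cite{VHOD}.

\begin{fact}\label{fact:M}
$M$ satisfies GCH. Each $\beta\in\iI$ is above $\lambda$ and inaccessible in $M$, and $M|\beta\prec M$. Every element of $M$ is definable in $M$ from finitely many members of $\iI$. The extender sequence of $M$ is definable over the universe of $M$ from $\mm=M|\om_1^M$.
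\end{fact}

Next come the finite stages of the construction. Our $\nN_n$ and $h_n$ are the $\mathscr{M}_{\infty n}$ and $j_{n,n+1}$ of \cite{vmom}.

\begin{fact}[{\cite[\S\S3, 4.2, 4.6, 4.7]{vmom}}]\label{fact:finite}
The sequence $\langle\vV_n\rangle_{n<\om}$ is a lightface class of $M=\vV_0$. Each $\vV_n$ is a fine structural model of ZFC with a canonical wellorder. Its strong cardinals are the $\kappa_m$ for $m\geq n$, and its $(n+1)$st Woodin cardinal is $\delta_n$. The model $\vV_{n+1}$ is a ground of $\vV_n$ via a poset of size $\kappa_n^+$.

There are a lightface class $\nN_n$ of $\vV_{n+1}$ and an iteration map $h_n\colon\vV_n\to\nN_n$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:agree} $h_n$ fixes $\iI$ pointwise, and $h_n(\delta_n)=\kappa_n^+$. The models $\nN_n$ and $\vV_{n+1}$ have the same sets of rank ${<}\kappa_n^+$. In both, $\kappa_n$ is the least measurable cardinal and $\kappa_n^+$ is the $(n+1)$st Woodin cardinal.
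\item\label{f:hull} $\nN_n\cap\Hull^{\vV_{n+1}}(\iI)\sub\rg(h_n)$.
\item\label{f:absorb} If $E$ is a total measure on the sequence of $\vV_n|\delta_n$, then $h_n=k\circ i_E$ for some elementary $k$, where $i_E$ is the ultrapower map of $\vV_n$ by $E$.
\end{enumerate}
\end{fact}

In particular, every $\vV_n$ is a $\lambda$-ground, so
\begin{equation}\label{eq:chain}
\MM_{\lambda^+}\sub\MM_\lambda\sub\xX .
\end{equation}
Also $\vV_n|\beta\prec\vV_n$ and $\nN_n|\beta\prec\nN_n$ for $\beta\in\iI$, since these models are lightface classes of $M$.

The model $\nN_n$ is obtained from a system of uniform grounds.

\begin{fact}[{\cite[\S\S3, 4.5, 4.6]{vmom}, \cite[\S2]{vm2}}]\label{fact:grounds}
$\nN_n$ is the direct limit of a system $\fF_n$ of iterates $P$ of $\vV_n$. Let $i_P\colon\vV_n\to P$ and $\pi_P\colon P\to\nN_n$ be the iteration maps, so that $h_n=\pi_P\circ i_P$.
\begin{enumerate}[label=\textup{(\alph*)}]
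\item For $P\in\fF_n$ we have $P|\om_1^P=\mm$, and $M$ is a generic extension of $P$ by the extender algebra $\BB^P$ at $i_P(\delta_n)$. This algebra is lightface definable in $P$ and has the $i_P(\delta_n)$-cc there.
\item There is an order preserving map $*_n\colon\OR\to\OR$, lightface definable in $\vV_{n+1}$, such that for every ordinal $\zeta$ there is $P\in\fF_n$ with $\pi_P(\zeta)=*_n(\zeta)$.
\end{enumerate}
\end{fact}

Since $h_n$ fixes $\iI$ pointwise, so do its factors $i_P$ and $\pi_P$.

\begin{dfn}
For an index $s$, let $\gamma_{ns}=\sup\big(\delta_n\cap\Hull^{\vV_n|\max s}(s^-)\big)$.
\end{dfn}

Thus $\gamma_{ns}<\delta_n$, and every ordinal below $\delta_n$ that is definable in $\vV_n$ from $s^-$ is below $\gamma_{ns}$. The ordinal $h_n(\gamma_{ns})$ has the same description in $\nN_n$, with $\kappa_n^+$ in place of $\delta_n$. So it is definable in $\vV_{n+1}$ from $s$.

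Last comes the limit stage. Our $\uU$ is the $\mathscr{M}_{\infty\om}$ of \cite{vmom}.

\begin{fact}[{\cite[\S\S5.1, 5.2]{vmom}}]\label{fact:limit}
There are iteration maps $j_n\colon\vV_n\to\vV_{n\om}$ which fix $\iI$ pointwise and satisfy $j_n=j_{n+1}\circ h_n$. Every ordinal is in the range of some $j_n$. The structure
\[
\uU=\big(L[\langle\vV_{n\om}\rangle_{n<\om}],\langle\vV_{n\om}\rangle_{n<\om}\big)
\]
has universe $U$ and is a lightface class of each $\vV_n$. Let $\Delta_n=j_n(\delta_n)$ and $\lambda_\infty=\sup_n\Delta_n$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{l:agree} $U$ and $\vV_{n\om}$ have the same sets of rank ${<}\Delta_n$.
\item\label{l:cards} $\lambda<\lambda_\infty<\lambda^+=(\lambda_\infty^+)^U$, and $M$ is a generic extension of $U$ by a $\lambda^+$-cc poset of size $\lambda^+$.
\item\label{l:hull} $\OR\cap\Hull^{\uU}(\rg(j_n))\sub\rg(j_n)$.
\item\label{l:star} For each ordinal $\alpha$, $j_n(\alpha)$ has a constant value $\alpha^*$ for all large $n$. The map $\alpha\mapsto\alpha^*$ is a class of $\uU$.
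\item\label{l:pieces} For each index $s$, the sequences $\langle h_n\rest(\vV_n|\gamma_{ns})\rangle_{n<\om}$ and $\langle j_n\rest\gamma_{ns}\rangle_{n<\om}$ belong to $M$. Moreover, $j_n\rest\gamma_{ns}$ is definable in $\vV_n$ from $s$.
\end{enumerate}
\end{fact}

The maps in \ref{l:pieces} are restrictions of the maps of the internal covering system of \cite[\S5.1]{vmom}.

\section{From $M$ to $\vV_{n+1}$}\label{sec:seeds}

The following lemma turns one definition in $M$ into definitions in all the $\vV_{n+1}$. Its proof adapts the chain condition argument by which the Woodin cardinal of the direct limit is computed in \cite{vm1}. What matters for us is that the index $s$ does not depend on $n$.

\begin{lem}\label{lem:seed}
Let $c\in\xX$. Then there are an index $s$ and a sequence $\langle\alpha_n\rangle_{n<\om}\in M$ such that for every $n$, there is a function $C_n$ with the following properties:
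\begin{enumerate}[label=--]
\item $C_n$ has domain $h_n(\gamma_{ns})$ and is definable in $\vV_{n+1}$ from $s$,
\item $\alpha_n<h_n(\gamma_{ns})$ and $C_n(\alpha_n)=c$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an index $s$ such that $c$ is definable in $M$ from $s^-$, and let $\beta=\max s$. Fix $n$. We first show that $c$ is definable in $\vV_{n+1}$ from $s^-$ and an ordinal below $h_n(\gamma_{ns})$.

Let $\zeta$ be the position of $c$ in the canonical wellorder of $\vV_{n+1}$. Then $\zeta$ is definable in $M$ from $s^-$. By Fact \ref{fact:M}, some formula $\varphi(\cdot,s^-,\mm)$ defines $\zeta$ over the universe of $M$. Choose $P\in\fF_n$ with $\pi_P(\zeta)=*_n(\zeta)$. In $P$, let $Z$ be the set of ordinals $\xi$ such that some condition of $\BB^P$ forces
\[
\text{``$\xi$ is the unique ordinal satisfying $\varphi(\xi,s^-,\mm)$''}.
\]
Then $\zeta\in Z$, and $Z$ is definable in $P$ from $s^-$. Distinct members of $Z$ are witnessed by incompatible conditions, so $Z$ has order type ${<}i_P(\delta_n)$.

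Hence $Z'=\pi_P(Z)$ contains $*_n(\zeta)$, is definable in $\nN_n$ from $s^-$, and has order type ${<}\kappa_n^+$. This order type is itself definable in $\nN_n$ from $s^-$, so it is below $h_n(\gamma_{ns})$. Let $\alpha$ be the order type of $Z'\cap *_n(\zeta)$. Then $\zeta$ is the unique ordinal that $*_n$ sends to the $\alpha$th member of $Z'$. As $\nN_n$ and $*_n$ are lightface classes of $\vV_{n+1}$, this defines $\zeta$, and therefore $c$, in $\vV_{n+1}$ from $s^-$ and $\alpha$.

Since $\vV_{n+1}|\beta\prec\vV_{n+1}$, the same definition works in $\vV_{n+1}|\beta$. Let $\alpha_n$ be the least ordinal such that $c$ is definable in $\vV_{n+1}|\beta$ from $s^-$ and $\alpha_n$. Then $\alpha_n<h_n(\gamma_{ns})$. The sequence $\langle\alpha_n\rangle_{n<\om}$ is in $M$, because $\langle\vV_n|\beta\rangle_{n<\om}$ is.

Finally, fix a formula witnessing the choice of $\alpha_n$. For $\xi<h_n(\gamma_{ns})$, let $C_n(\xi)$ be the set that this formula defines in $\vV_{n+1}|\beta$ from $s^-$ and $\xi$, or $\emptyset$ if it defines none.
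\end{proof}

\section{The $\lambda$-mantle}\label{sec:lambda}

For $f\colon\om\to\lambda$, let $[f]$ be the set of all $e\colon\om\to\lambda$ with $e=^*f$. Any inner model that contains $f$ computes $[f]$ correctly.

\begin{dfn}
Let $W$ be a $\lambda$-ground and $r$ an index. Set $f_r^W(0)=0$. For $n\geq1$, let $f_r^W(n)$ be the strict supremum of the ordinals $\alpha<\kappa_n$ that are definable over $(V^W_{\max r},\in)$ from parameters in $V^W_{\kappa_{n-1}}\cup r^-$. Write $f_r=f_r^M$.
\end{dfn}

Since $\kappa_{n-1}<\kappa_n$ are inaccessible in $M$, we have $f_r(n)<\kappa_n$.

\begin{lem}\label{lem:robust}
Let $r$ be an index. Then:
\begin{enumerate}
\item\label{r:one} $f_r^W\in W$ and $f_r^W=^*f_r$ for every $\lambda$-ground $W$. Hence $f_r\in\MM_\lambda$.
\item\label{r:two} For each $n$, the class $[f_r]$ is definable in $\vV_{n+1}$ from $r$.
\end{enumerate}
\end{lem}

\begin{proof}
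Part \ref{r:one}: Let $M=W[g]$, where $g\sub\PP$ and we may assume $\PP\in V_\lambda^W$. Above $|\PP|$, the models $W$ and $M$ have the same strong cardinals \cite{HW}. So $\langle\kappa_n\rangle_{n<\om}\in W$, and therefore $f_r^W\in W$.

Let $\beta=\max r$. Then $V_\beta^W$ and $V_\beta^M=V_\beta^W[g]$ are models of ZFC. By the Laver--Woodin theorem on the definability of grounds \cite{laver}, $V_\beta^W$ is definable over $V_\beta^M$ from some $q\in V_\lambda^M$. Fix any $n$ with $\PP,q\in V^M_{\kappa_{n-1}}$. We check that the same ordinals are counted in the definitions of $f_r^W(n)$ and $f_r(n)$.

A definition over $V_\beta^W$ becomes one over $V_\beta^M$ on adding the parameter $q$. Conversely, suppose that $\alpha$ is defined over $V_\beta^M$ from $r^-$ and $a\in V^M_{\kappa_{n-1}}$. Choose a name $\dot a\in V^W_{\kappa_{n-1}}$ for $a$, and $p\in g$ forcing that this definition yields $\alpha$. Then $\alpha$ is definable over $V_\beta^W$ from $r^-,\PP,p,\dot a$.

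Part \ref{r:two}: Apply part \ref{r:one} to $W=\vV_{n+1}$. In that model $\langle\kappa_m\rangle_{m>n}$ enumerates the strong cardinals. So $\lambda$ and a tail of $f_r^W$ are definable there from $r$.
\end{proof}

\begin{tm}\label{tm:lambda}
There is no function $c\in\xX$ such that $c([f_r])\in[f_r]$ for every index $r$.
\end{tm}

\begin{proof}
Suppose that $c$ is such a function, and let $s,\alpha_n,C_n$ be given by Lemma \ref{lem:seed}. Let $\mu_n$ be the least measurable cardinal of $\vV_n$, so that $h_n(\mu_n)=\kappa_n$. Let $\mathcal H_n$ be the set of all functions $H\colon\gamma_{ns}\to\mu_n$ in $\vV_n$. The least $\xi$ with $\mathcal H_n\sub\vV_n|\xi$ is below $\delta_n$ and is definable in $\vV_n$ from $s$. Hence $\mathcal H_n\sub\vV_n|\gamma_{ns^+}$. Define
\[
b(n)=\sup\{h_n(H)(\alpha_n)+1\mid H\in\mathcal H_n\}.
\]
By Fact \ref{fact:limit}\ref{l:pieces}, $b\in M$. The supremum is taken over a set in $M$ of fewer than $\kappa_n$ ordinals below $\kappa_n$, so $b(n)<\kappa_n$.

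Choose an index $r\supseteq s$ such that $b$ is definable in $M$ from $r^-$. By Fact \ref{fact:M}, each $b(n)$ is definable over $(V^M_{\max r},\in)$ from $r^-$ and $\mm$. Therefore
\begin{equation}\label{eq:dominate}
b(n)<f_r(n)\qquad\text{for all }n\geq1.
\end{equation}

Fix $n\geq1$ such that $c([f_r])(n)=f_r(n)$. Define $J\colon h_n(\gamma_{ns})\to\kappa_n$ by
\[
J(\xi)=C_n(\xi)([f_r])(n)
\]
if the right side is defined and is an ordinal below $\kappa_n$, and $J(\xi)=0$ otherwise. By Lemma \ref{lem:robust}, $J$ is definable in $\vV_{n+1}$ from $r$. It has rank ${<}\kappa_n^+$, so $J\in\nN_n$ by Fact \ref{fact:finite}\ref{f:agree}. By Fact \ref{fact:finite}\ref{f:hull}, $J=h_n(H)$ for some $H$, and $H\in\mathcal H_n$ by elementarity. But now
\[
f_r(n)=J(\alpha_n)=h_n(H)(\alpha_n)<b(n),
\]
contradicting (\ref{eq:dominate}).
\end{proof}

\section{The $\lambda^+$-mantle}\label{sec:lambdaplus}

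The proof of Lemma \ref{lem:robust} needs the forcing to be smaller than some $\kappa_n$. To handle posets of size $\lambda$ we use another family.

\begin{dfn}
Let $\rR$ be the set of all increasing $\om$-sequences $\rho\in U$ of regular cardinals of $U$ with supremum $\lambda_\infty$. For $\rho\in\rR$, let $\Pi_\rho=U\cap\prod_{n<\om}\rho(n)$. Let $D_\rho$ be the set of all $d\colon\om\to\lambda_\infty$ that are least upper bounds of $\Pi_\rho$ under $\leq^*$, in the sense of $M$. Write $\vec D=\langle D_\rho\rangle_{\rho\in\rR}$.
\end{dfn}

\begin{lem}\label{lem:lub}
Each $D_\rho$ is nonempty. If $W$ is a $\lambda^+$-ground and $U\sub W$, then $\vec D\in W$.
\end{lem}

\begin{proof}
Fix $\rho\in\rR$. In $M$ the set $\Pi_\rho$ has size at most $\lambda^\om=\lambda^+$. By Fact \ref{fact:limit}\ref{l:cards}, $U$ and $M$ have the same cardinals from $\lambda^+$ on, so $\Pi_\rho$ has size at most $\lambda^+=(\lambda_\infty^+)^U$ in $U$. In $U$, the product is $\lambda_\infty^+$-directed under $<^*$. So $U$ contains a $<^*$-increasing sequence $\langle F_\xi\rangle_{\xi<\lambda^+}$ that is cofinal in $\Pi_\rho$.

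By a theorem of Shelah \cite[Lemma 24.10]{jech}, a $<^*$-increasing sequence of functions $\om\to\OR$ whose length is a regular cardinal above $2^{\aleph_0}$ has a least upper bound. Applying this in $M$ gives a least upper bound $d$ of $\Pi_\rho$. Since $d\leq^*\rho$, a finite change puts $d$ in $D_\rho$. Note that $D_\rho$ consists of the functions $\om\to\lambda_\infty$ that are $=^*d$.

Now let $U\sub W$ and $M=W[g]$, where $g\sub\PP$ and $|\PP|<\lambda^+$. Let $\dot d\in W$ be a name for $d$. For each $\xi<\lambda^+$ there are $p\in g$ and $m<\om$ such that
\begin{equation}\label{eq:forced}
p\Vdash\forall n\geq m\ \big(\check F_\xi(n)\leq\dot d(n)\big).
\end{equation}
As $\lambda^+$ is regular in $M$, some pair $(p,m)\in g\times\om$ satisfies (\ref{eq:forced}) for an unbounded set of $\xi$. The set $S$ of all $\xi$ for which it does so belongs to $W$. Put $d'(n)=\sup_{\xi\in S}F_\xi(n)$. Then $d'\in W$, $d'$ is an upper bound of $\Pi_\rho$, and $d'\leq^*d$. So $d'=^*d$.

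It follows that $D_\rho\sub W$, and that $D_\rho$ is also the set of least upper bounds of $\Pi_\rho$ with values below $\lambda_\infty$ as computed in $W$. Since $\langle\Pi_\rho\rangle_{\rho\in\rR}\in U\sub W$, we get $\vec D\in W$.
\end{proof}

\begin{lem}\label{lem:range}
Let $F\colon\om\to\OR$ be in $U$. Then $F(n)\in\rg(j_n)$ for all large $n$.
\end{lem}

\begin{proof}
$F$ is definable in $\uU$ from an ordinal $\xi$. We have $\xi\in\rg(j_m)$ for some $m$, and hence $\xi\in\rg(j_n)$ for all $n\geq m$. For these $n$, apply Fact \ref{fact:limit}\ref{l:hull}.
\end{proof}

\begin{tm}\label{tm:lambdaplus}
There is no function $c\in\xX$ such that $c(\rho)\in D_\rho$ for every $\rho\in\rR$.
\end{tm}

\begin{proof}
Suppose that $c$ is such a function, and let $s,\alpha_n,C_n$ be given by Lemma \ref{lem:seed}. Let $\sigma_n$ be the least ordinal above $\gamma_{ns}$ that is the critical point of a total measure on the sequence of $\vV_n$. Then $\sigma_n<\delta_n$, and $\sigma_n$ is definable in $\vV_n$ from $s$, so $\sigma_n<\gamma_{ns^+}$. Set
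\[
\sigma_n'=h_n(\sigma_n),\qquad \rho(n)=j_n(\sigma_n)=j_{n+1}(\sigma_n').
\]
By Fact \ref{fact:finite}, $\sigma'_n$ is regular in $\vV_{n+1}$, is definable there from $s$, and satisfies
\begin{equation}\label{eq:sigma}
h_n(\gamma_{ns})<\sigma_n'<\kappa_n^+<\gamma_{n+1,s}.
\end{equation}

\begin{clm}\label{clm:rho}
$\rho\in\rR$, and $\rho$ is definable in each $\vV_n$ from $s$.
\end{clm}

\begin{proof}
Since $j_n$ fixes $s$, the ordinal $\rho(n)$ is defined in $\vV_{n\om}$ from $s$ just as $\sigma_n$ is defined in $\vV_n$. This definition is uniform in $n$. So $\rho\in U$, and $\rho$ is definable from $s$ in $\uU$, hence in each $\vV_n$.

Each $\rho(n)$ is measurable in $\vV_{n\om}$ and is below $\Delta_n$, so it is regular in $U$ by Fact \ref{fact:limit}\ref{l:agree}. Finally, $\kappa_n^+<\sigma_{n+1}$ by (\ref{eq:sigma}), so $\Delta_n=j_{n+1}(\kappa_n^+)<\rho(n+1)$. Thus $\rho$ is increasing with supremum $\lambda_\infty$.
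\end{proof}

Let $d=c(\rho)$.

\begin{clm}\label{clm:bound}
For all large $n$ there is $\xi<\sigma_n'$ such that $d(n)\leq j_{n+1}(\xi)$.
\end{clm}

\begin{proof}
Let $u(n)=\sup j_n[\sigma_n]$. Then $u\in M$, by Fact \ref{fact:limit}\ref{l:pieces} applied to $s^+$. If $F\in\Pi_\rho$, then for all large $n$, Lemma \ref{lem:range} gives $F(n)\in\rg(j_n)\cap\rho(n)=j_n[\sigma_n]$. So $u$ is an upper bound of $\Pi_\rho$, and $d\leq^*u$.

Now fix $n$, and let $E$ be a total measure on the sequence of $\vV_n|\delta_n$ with critical point $\sigma_n$. By Fact \ref{fact:finite}\ref{f:absorb}, write $h_n=k\circ i_E$, and let $\xi=k(\sigma_n)$. Then $\xi<k(i_E(\sigma_n))=\sigma'_n$. For $\alpha<\sigma_n$ we have $h_n(\alpha)=k(\alpha)<\xi$, and so $j_n(\alpha)<j_{n+1}(\xi)$. Hence $u(n)\leq j_{n+1}(\xi)$.
\end{proof}

Let $\beta'=\max s^+$, and define
\[
F(n)=\sup\big(\rho(n)\cap\Hull^{\vV_{n+1,\om}|\beta'}(s)\big).
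\]
Then $F\in U$. The hull is countable in $U$, so $F(n)<\rho(n)$ and $F\in\Pi_\rho$. We will show that $d\leq^*F$. This is a contradiction, since $n\mapsto F(n)+1$ is also in $\Pi_\rho$ and $d$ is an upper bound of $\Pi_\rho$.

Fix $n$ as in Claim \ref{clm:bound}. Define $J\colon h_n(\gamma_{ns})\to\sigma_n'$ by letting $J(\alpha)$ be the least $\xi<\sigma_n'$ such that $C_n(\alpha)(\rho)(n)$ is defined and is an ordinal $\leq j_{n+1}(\xi)$. Set $J(\alpha)=0$ if there is no such $\xi$. By (\ref{eq:sigma}) and Fact \ref{fact:limit}\ref{l:pieces}, the map $j_{n+1}\rest\sigma'_n$ is definable in $\vV_{n+1}$ from $s$. So are $C_n$ and $\rho$, and therefore so is $J$.

Let $z=\sup\rg(J)$. Since $\sigma_n'$ is regular in $\vV_{n+1}$ and exceeds the domain of $J$, we have $z<\sigma_n'$. Thus $z\in\sigma'_n\cap\Hull^{\vV_{n+1}|\beta'}(s)$. Applying $j_{n+1}$, which fixes $s$ and $\beta'$, gives $j_{n+1}(z)\leq F(n)$. Since $C_n(\alpha_n)=c$, the choice of $n$ yields
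\[
d(n)\leq j_{n+1}(J(\alpha_n))\leq j_{n+1}(z)\leq F(n).\qedhere
\]
\end{proof}

\section{The generic HOD and proof of main theorem}

Two short lemmas remain, both concerning ordinal definability.

\begin{lem}\label{lem:measurable}
$\lambda$ is measurable in $U$.
\end{lem}

\begin{proof}
Let $\mu$ be the least measurable cardinal of $\vV_{0\om}$. By Fact \ref{fact:finite}\ref{f:agree}, $h_0$ sends the least measurable of $M$ to $\kappa_0$, and $h_{n+1}(\kappa_n)=\kappa_{n+1}$. So $\mu=j_{n+1}(\kappa_n)\geq\kappa_n$ for every $n$. As an iteration map, $j_{n+1}$ is the identity below the least measurable $\kappa_n$ of $\vV_{n+1}$. Each ordinal below $\mu$ has the form $j_{n+1}(\alpha)$ for some $n$ and some $\alpha<\kappa_n$, and so is below $\lambda$. Hence $\mu=\lambda$. Since $\mu<\Delta_0$, Fact \ref{fact:limit}\ref{l:agree} finishes the proof.
\end{proof}

The next proof is the $*$-map argument of \cite[\S5.1]{vmom}, applied to the symmetric extension.

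\begin{lem}\label{lem:sym}
Let $\RR^*$ be as in Theorem \ref{tm:main}. Then $\HOD^{M(\RR^*)}\sub U$.
\end{lem}

\begin{proof}
Each $\vV_n$ is a $\lambda$-ground. By absorption of small forcing into the L\'evy collapse, $\RR^*$ is also the set of reals of a symmetric $\Coll(\om,{<}\lambda)$-extension of $\vV_n$, and $M(\RR^*)=\vV_n(\RR^*)$.

Let $A$ be a set of ordinals, defined in $M(\RR^*)$ by $\varphi(\cdot,\xi)$ for an ordinal $\xi$. Let $\psi(\alpha,\xi,\lambda)$ say that $\varphi(\alpha,\xi)$ is forced to hold in the symmetric $\Coll(\om,{<}\lambda)$-extension. By homogeneity, for every $n$ we have $\alpha\in A$ if and only if $\vV_n\models\psi(\alpha,\xi,\lambda)$. Applying $j_n$, we get
\[
\alpha\in A\iff\vV_{n\om}\models\psi(\alpha^*,\xi^*,\lambda^*)\text{ for all large }n.
\]
By Fact \ref{fact:limit}\ref{l:star}, the right side can be evaluated in $\uU$. So $A\in U$.
\end{proof}

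\begin{proof}[Proof of Theorem \ref{tm:main}]
Part \ref{item:choice}: Since $\lambda$ is a strong limit in $M$, the class $\MM_\lambda$ satisfies ZF \cite{usuba}. So
\[
\mathcal Q=\{[f]\mid f\in\MM_\lambda\cap{}^\om\lambda\}
\]
belongs to $\MM_\lambda$, and hence to $\xX$. By Lemma \ref{lem:robust}, $\mathcal Q$ contains every $[f_r]$. By Theorem \ref{tm:lambda}, it has no choice function in $\xX$. So choice fails in both $\MM_\lambda$ and $\xX$.

By Fact \ref{fact:source}, every ground contains $U$, so $\vec D\in\MM_{\lambda^+}$ by Lemma \ref{lem:lub}. By Theorem \ref{tm:lambdaplus} and (\ref{eq:chain}), $\vec D$ has no choice function in $\MM_{\lambda^+}$. The last sentence of part \ref{item:choice} will follow from part \ref{item:mantle}.

Since $U\sub\xX$ and $U$ satisfies choice, Theorems \ref{tm:lambda} and \ref{tm:lambdaplus} also show that $\mathcal Q\notin U$ and $\vec D\notin U$.

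Part \ref{item:size}: A poset of size $\lambda^+$ suffices, by Fact \ref{fact:limit}\ref{l:cards}. If $U$ were a $\lambda^+$-ground, then Lemma \ref{lem:lub} would give $\vec D\in U$.

Part \ref{item:mantle}: If $\theta\geq\lambda^{++}$, then $U$ is a $\theta$-ground, so $\MM_\theta=U$ by Fact \ref{fact:source}. If $\theta\leq\lambda$, then $\mathcal Q\in\MM_\theta\setminus U$. Finally, suppose that $\MM_{\lambda^+}=U$. Then every $\lambda^+$-ground contains $U$, so $\vec D\in\MM_{\lambda^+}=U$ by Lemma \ref{lem:lub}, a contradiction.

Part \ref{item:hod}: The case $\eta\geq\lambda$ is in Fact \ref{fact:source}. If $\eta<\lambda$, then the strong cardinals of $M[G]$ are the $\kappa_n$ above $\eta$, by \cite{HW}. So $\lambda$ has cofinality $\om$ in $\HOD^{M[G]}$. By Lemma \ref{lem:measurable}, this model is not $U$.

Part \ref{item:sym}: One inclusion is Lemma \ref{lem:sym}. For the other, let $H\sub\Coll(\om,\RR^*)$ be generic over $M[G]$. Then $M(\RR^*)[H]$ is a model of ZFC between $M$ and $M[G][H]$, so it is a set-generic extension of $M$. Forcing over it with $\Coll(\om,\eta)$ for a large enough $\eta$ yields a $\Coll(\om,\eta)$-extension of $M$, whose HOD is $U$ by Fact \ref{fact:source}. Both collapses are weakly homogeneous. Both are ordinal definable, the first because $\RR^*$ is the set of reals of $M(\RR^*)$. Hence $U\sub\HOD^{M(\RR^*)}$.
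\end{proof}

\end{document}
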